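\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{\bf A short proof of the criteria for symmetry and functional inequalities of stable L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Wang determined when the operator $a(x)\Delta^{\alpha/2}+b(x)\frac{\mathrm d}{\mathrm dx}$ on $\R$ is symmetric. For $1<\alpha<2$ they also characterized its logarithmic Sobolev, Nash, super-Poincar\'e, interpolation and Orlicz-Poincar\'e inequalities by the tail of the reversible measure. We give short, self-contained proofs of these results, without Green functions. The tail conditions are sufficient by the H\"older embedding, applied to truncations of a function. They are necessary by dilation of one cutoff function. The argument also improves the Orlicz-Poincar\'e constant by a factor of two.
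\end{abstract}

\section{Introduction and main results}

Functional inequalities describe how fast a symmetric Markov process approaches equilibrium. For diffusions on the line and for birth-death processes, their validity can be read off from explicit conditions of Hardy type; see \cite{BR03,BG99,Chen05,Wang05}.

For time-changed stable processes, Z.-Q. Chen and J. Wang \cite{CW14} found sufficient conditions by Lyapunov functions. T. Wang \cite{W23} characterized the Poincar\'e inequality, and Huang and Wang \cite{HW} then characterized the stronger inequalities recalled below. Our purpose is to prove the theorems of \cite{HW} by a much shorter route.

Let $\alpha\in(0,2)$, let $a>0$ and $b$ be continuous on $\R$, and put
\[
\mathcal L=a(x)\Delta^{\alpha/2}+b(x)\frac{\mathrm d}{\mathrm dx},\qquad
\Delta^{\alpha/2}f(x)=\mathrm{p.v.}\int_\R\frac{C_\alpha(f(y)-f(x))}{|x-y|^{1+\alpha}}\dd y .
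\]
The constant $C_\alpha$ is chosen so that $\Delta^{\alpha/2}$ has Fourier multiplier $-|z|^\alpha$. We call $\mathcal L$ \textbf{symmetric} with respect to a nonzero locally finite Borel measure $\mu$ if
\begin{equation}\label{sym}
\int g\,\mathcal Lf\dd\mu=\int f\,\mathcal Lg\dd\mu,\qquad f,g\in C_0^\infty(\R).
\end{equation}
The first result is \cite[Theorem 1.1]{HW}, here without assuming that $\mu$ has a density or that $b$ is differentiable.

\begin{theorem}[Symmetry]\label{thm-sym}
$\mathcal L$ is symmetric with respect to $\mu$ if and only if $b\equiv0$ and $\mu(\mathrm dx)=c\,a(x)^{-1}\mathrm dx$ for some $c>0$.
\end{theorem}

For the remaining results we assume, as in \cite{HW}, that $\alpha\in(1,2)$, that $b\equiv0$, and that $\mu(\mathrm dx)=a(x)^{-1}\mathrm dx$ is a probability measure. The associated time-changed stable process has the Dirichlet form (see \cite{CW14})
\[
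\E(f)=\frac{C_\alpha}{2}\iint_{\R^2}\frac{(f(x)-f(y))^2}{|x-y|^{1+\alpha}}\dd x\dd y,\qquad
\F=\{f\in L^2(\mu):\E(f)<\infty\}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and set
\[
T(r)=\mu(\{|x|\geq r\}),\qquad
\omega_\alpha=-\frac1{\cos(\pi\alpha/2)\Gamma(\alpha)},\qquad
\delta_\xi=\sup_{r>0}r^{\alpha-1}T(r)\log^\xi\frac1{T(r)} .
\]
The next four statements are \cite[Theorems 1.3--1.6]{HW}.

With $\Ent(g)=\mu(g\log g)-\mu(g)\log\mu(g)$, the \textbf{logarithmic Sobolev inequality} reads
\begin{equation}\label{LS}
\Ent(f^2)\leq \frac2C\,\E(f),\qquad f\in\F.
\end{equation}

\begin{theorem}[Logarithmic Sobolev inequality]\label{thm-LS}
Inequality \eqref{LS} holds for some $C>0$ if and only if $\delta_1<\infty$.
\end{theorem}

The \textbf{Nash inequality} with parameter $\epsilon$ is
\begin{equation}\label{Nash}
\|f-\mu(f)\|_2^{2+4/\epsilon}\leq A^{-1}\E(f)\|f\|_1^{4/\epsilon},\qquad f\in\F.
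\end{equation}

\begin{theorem}[Nash inequality]\label{thm-Nash}
Let $\epsilon>2$. Inequality \eqref{Nash} holds for some $A>0$ if and only if
$\sup_{r>0}r^{\alpha-1}T(r)^{(\epsilon-2)/\epsilon}<\infty$.
\end{theorem}

The \textbf{super-Poincar\'e inequality} asks for a non-increasing function $\beta:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{SP}
\mu(f^2)\leq\tau\E(f)+\beta(\tau)\mu(|f|)^2,\qquad f\in\F,\ \tau>0.
\end{equation}

\begin{theorem}[Super-Poincar\'e inequality]\label{thm-SP}
Inequality \eqref{SP} holds for some $\beta$ if and only if
\begin{equation}\label{SPcrit}
\lim_{n\to\infty}\sup_{r>n}(r-n)^{\alpha-1}T(r)=0.
\end{equation}
\end{theorem}

As noted in \cite{HW}, this also settles two reformulations of \eqref{SP} that are valid for general Dirichlet forms \cite[Section 3.3]{Wang05}. One is that $\mu(f^2F(f^2))\leq C_1\E(f)+C_2$ whenever $\mu(f^2)=1$, for some constants $C_1,C_2$ and some continuous increasing $F$ with $F(\infty)=\infty$ and $\sup_{0<s\leq1}|sF(s)|<\infty$. The other is that $\mu(f^2)\leq\theta(\E(f))$ whenever $\mu(|f|)=1$, for some positive increasing $\theta$ with $\theta(s)=o(s)$ at infinity.

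The last family is the \textbf{interpolation inequality} of Lata{\l}a and Oleszkiewicz \cite{LO00}:
\begin{equation}\label{LO}
\mu(f^2)-\mu(|f|^p)^{2/p}\leq C(2-p)^\xi\,\E(f),\qquad f\in\F,\ 1\leq p<2.
\end{equation}
It is equivalent to require \eqref{LO} only on the domain of the generator, as is done in \cite{HW}, because that domain is dense in $\F$ for the norm $(\E(f)+\|f\|_2^2)^{1/2}$.

\begin{theorem}[Interpolation inequality]\label{thm-LO}
Let $\xi\in(0,1]$. Inequality \eqref{LO} holds for some $C>0$ if and only if $\delta_\xi<\infty$.
\end{theorem}

We also prove the Orlicz-Poincar\'e criterion \cite[Theorem 4.1]{HW}, with $16$ in place of its constant $32$; see Theorem \ref{thm-Orlicz}.

\begin{remark}\rm
The proofs of these criteria in \cite{HW} use the explicit Green function of the complement of an interval, for which a monotonicity property and an upper bound are established. They also use Orlicz duality, a Hardy-Rellich inequality, a local super-Poincar\'e inequality, and the eigenvalue estimate of \cite{W23}. That estimate in turn rests on a second Green function and a variational formula.

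None of these is needed here. Sufficiency always comes from one estimate for level sets, Proposition \ref{prop-level}. Necessity always comes from the test functions in \eqref{test}.
\end{remark}

\begin{remark}\rm
The ingredients have classical sources, although we prove what we use. Lemma \ref{lem-Holder} is the Sobolev-Morrey embedding. Proposition \ref{prop-level} is a form of Maz'ya's capacitary strong type inequality \cite{Maz11}, in which the capacity of a level set is bounded below by that of one of its points. For the capacitary inequality with constant $4$ for Dirichlet forms, see \cite{FU03,Von96}. Inequality \eqref{Hardy}, with the same constant, is essentially the eigenvalue estimate of \cite{W23}.

The passage from Hardy or capacity bounds to Orlicz, entropy and super-Poincar\'e inequalities follows ideas of \cite{BCR07,BR03,BG99,ChenCap}. Writing entropy as the integral of a nonnegative function is the device of Holley and Stroock \cite{HS87}. The iteration in the proof of Theorem \ref{thm-Nash} is the familiar one that derives volume bounds from Sobolev inequalities \cite{SC02}.
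\end{remark}

Section \ref{sec-sym} treats symmetry, and Section \ref{sec-level} contains the test functions and the level set estimate. The Orlicz-Poincar\'e inequality follows in Section \ref{sec-Orlicz}, Theorems \ref{thm-LS}, \ref{thm-Nash} and \ref{thm-LO} in Section \ref{sec-proofs}, and Theorem \ref{thm-SP} in Section \ref{sec-SP}.

\section{Symmetry of the operator}\label{sec-sym}

\begin{proof}[\bf Proof of Theorem \ref{thm-sym}]
Sufficiency is the symmetry of $\Delta^{\alpha/2}$ with respect to Lebesgue measure.

Conversely, assume \eqref{sym} and put $m=a\mu$. Let $I,J$ be bounded open intervals at positive distance. For $g\in C_0^\infty(I)$ and $f\in C_0^\infty(J)$ the drift contributes nothing, and \eqref{sym} becomes
\[
\iint_{I\times J}\frac{g(x)f(y)}{|x-y|^{1+\alpha}}\,m(\mathrm dx)\dd y
=\iint_{I\times J}\frac{g(x)f(y)}{|x-y|^{1+\alpha}}\dd x\,m(\mathrm dy).
\]
Such products determine a finite measure on $I\times J$, and the kernel is positive. Hence $m(\mathrm dx)\,\mathrm dy=\mathrm dx\,m(\mathrm dy)$ on $I\times J$, so $m(I)/|I|=m(J)/|J|$. Any two bounded intervals are at positive distance from a common third one. Therefore $m=c\,\mathrm dx$, and $c>0$ since $\mu\neq0$.

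The fractional terms in \eqref{sym} now cancel, leaving $\int(b/a)(f'g-fg')\dd x=0$ for all $f,g\in C_0^\infty(\R)$. The choice $g(x)=xf(x)$ gives $\int(b/a)f^2\dd x=0$ for every $f\in C_0^\infty(\R)$. Thus $b\equiv0$.
\end{proof}

\section{Estimates for level sets}\label{sec-level}

\subsection{Dilations of a cutoff function}

Let $\chi(x)=1\wedge(2-2|x|)^+$. This function is Lipschitz with compact support, so $k_\alpha:=\E(\chi)<\infty$. For $r>0$ put $\chi_r(x)=\chi(x/r)$ and $h_r=1-\chi_r$. Then $h_r\in\F$, and by scaling,
\begin{equation}\label{test}
\one_{\{|x|\geq r\}}\leq h_r\leq\one_{\{|x|\geq r/2\}},\qquad
\E(h_r)=\E(\chi_r)=k_\alpha r^{1-\alpha}.
\end{equation}
In particular, using the Cauchy-Schwarz inequality for the second bound,
\begin{equation}\label{test2}
T(r)\leq\mu(h_r^2),\qquad \mu(h_r)^2\leq T(r/2)\,\mu(h_r^2).
\end{equation}
Fix $r_0>0$ with $T(r_0/2)\leq1/\e$. The suprema in our criteria are finite over bounded ranges of $r$, so only large $r$ matters when proving necessity.

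\subsection{The level set inequality}

\begin{lemma}\label{lem-Holder}
A measurable $f:\R\to\R$ with $\E(f)<\infty$ has a continuous version, and this version satisfies
\begin{equation}\label{Holder}
|f(x)-f(y)|^2\leq\omega_\alpha|x-y|^{\alpha-1}\E(f),\qquad x,y\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is bounded with compact support. Plancherel's theorem gives $\E(f)=\frac1{2\pi}\int|z|^\alpha|\hat f(z)|^2\dd z$. Since $\hat f$ is bounded and $\alpha>1$, it follows that $\hat f$ is integrable. By Fourier inversion and the Cauchy-Schwarz inequality, for $x,y$ outside a null set,
\[
|f(x)-f(y)|^2\leq\frac{\E(f)}{2\pi}\int_\R\frac{|\e^{i(x-y)z}-1|^2}{|z|^\alpha}\dd z
=\omega_\alpha|x-y|^{\alpha-1}\E(f).
\]
Here we used the classical integral $\int_0^\infty(1-\cos z)z^{-\alpha}\dd z=\pi\omega_\alpha/2$.

In general, choose $r_n$ with $n^2r_n^{1-\alpha}\to0$ and let $f_n=((-n)\vee f\wedge n)\chi_{r_n}$. Then $f_n\to f$ pointwise and
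\[
\E(f_n)^{1/2}\leq\E(f)^{1/2}+n\,\E(\chi_{r_n})^{1/2}=\E(f)^{1/2}+o(1).
\]
So \eqref{Holder} holds outside a null set, and $f$ extends continuously from the complement of that set.
\end{proof}

From now on each $f\in\F$ is taken to be continuous, and we write
\[
u=|f-f(0)|,\qquad \rho(t)=\inf\{|x|:u(x)\geq t\}\in(0,\infty],\quad t>0.
\]
Thus
\begin{equation}\label{layer}
u^2=\int_0^\infty2t\,\one_{\{u\geq t\}}\dd t,\qquad
\{u\geq t\}\subset\{|x|\geq\rho(t)\}.
\end{equation}

\begin{prop}\label{prop-level}
For every $f\in\F$,
\begin{equation}\label{level}
\int_0^\infty2t\,\rho(t)^{1-\alpha}\dd t\leq4\omega_\alpha\E(f).
\end{equation}
Consequently, if $w\geq0$ and $B(w):=\sup_{r>0}r^{\alpha-1}\mu(w\one_{\{|x|\geq r\}})<\infty$, then
\begin{equation}\label{Hardy}
\mu(u^2w)\leq4\omega_\alpha B(w)\E(f).
\end{equation}
\end{prop}

\begin{proof}
The function $g_t=(u\wedge t)^2$ is continuous and has finite energy. It vanishes at $0$ and equals $t^2$ on $\{u\geq t\}$. Applying \eqref{Holder} to $g_t$ gives
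\[
t^4\rho(t)^{1-\alpha}\leq\omega_\alpha\E(g_t).
\]
It therefore suffices to show that $\int_0^\infty2t^{-3}\E(g_t)\dd t\leq4\E(f)$.

Fix $x,y$ with $u(x)\leq u(y)$. By the Cauchy-Schwarz inequality,
\[
(g_t(y)-g_t(x))^2=\Big(\int_{u(x)}^{u(y)}2s\one_{\{s<t\}}\dd s\Big)^2
\leq(u(y)-u(x))\int_{u(x)}^{u(y)}4s^2\one_{\{s<t\}}\dd s.
\]
Since $\int_s^\infty2t^{-3}\dd t=s^{-2}$, we obtain
\[
\int_0^\infty2t^{-3}(g_t(y)-g_t(x))^2\dd t\leq4(u(y)-u(x))^2\leq4(f(y)-f(x))^2.
\]
Integration against the kernel of $\E$ proves \eqref{level}. Finally, \eqref{layer} gives $\mu(u^2w)\leq B(w)\int_0^\infty2t\rho(t)^{1-\alpha}\dd t$, which proves \eqref{Hardy}.
\end{proof}

\section{Orlicz-Poincar\'e inequality}\label{sec-Orlicz}

Let $\Phi:\R\to[0,\infty)$ be even and convex, and vanish only at $0$. Every $N$-function qualifies, and no $\Delta_2$-condition is required. Denote by $\Phi^{-1}$ its inverse on $[0,\infty)$. Put $\Psi(x)=\Phi(x^2)$ and
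\[
\|g\|_{(\Psi)}=\inf\{k>0:\mu(\Psi(g/k))\leq1\},\qquad
\delta(\Phi)=\sup_{r>0}\frac{r^{\alpha-1}}{\Phi^{-1}(1/T(r))}.
\]

\begin{theorem}[Orlicz-Poincar\'e inequality]\label{thm-Orlicz}
The inequality
\begin{equation}\label{OP}
\|f-\mu(f)\|_{(\Psi)}^2\leq\lambda_\Phi^{-1}\E(f),\qquad f\in\F,
\end{equation}
holds for some $\lambda_\Phi>0$ if and only if $\delta(\Phi)<\infty$. In that case one may take $\lambda_\Phi=1/(16\omega_\alpha\delta(\Phi))$.
\end{theorem}

\begin{proof}
(1) Sufficiency. We may assume that $f$ is not constant. Put $n(t)=\delta(\Phi)\rho(t)^{1-\alpha}$ and $K=\int_0^\infty2t\,n(t)\dd t$. By \eqref{level}, $0<K\leq4\omega_\alpha\delta(\Phi)\E(f)$.

If $n(t)=0$, then $\{u\geq t\}$ is empty. Otherwise $T(\rho(t))\Phi(1/n(t))\leq1$ by the definition of $\delta(\Phi)$. So \eqref{layer} and Jensen's inequality for the probability measure $2t\,n(t)\dd t/K$ give
\[
\mu\big(\Phi(u^2/K)\big)\leq\int_{\{n>0\}}\mu(u\geq t)\,\Phi\Big(\frac1{n(t)}\Big)\frac{2t\,n(t)}K\dd t\leq1.
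\]
That is, $\|u\|_{(\Psi)}^2\leq K$. Jensen's inequality also shows that the constant $\mu(f)-f(0)$ has norm at most $\|u\|_{(\Psi)}$. Hence $\|f-\mu(f)\|_{(\Psi)}^2\leq4K$.

(2) Necessity. For $r\geq r_0$ we have $\mu(h_r)\leq1/2$, so $|h_r-\mu(h_r)|\geq\frac12\one_{\{|x|\geq r\}}$. Then \eqref{OP} and \eqref{test} give
\[
\frac1{4\Phi^{-1}(1/T(r))}=\Big\|\frac12\one_{\{|x|\geq r\}}\Big\|_{(\Psi)}^2\leq\lambda_\Phi^{-1}k_\alpha r^{1-\alpha}.\qedhere
\]
\end{proof}

\begin{remark}\rm
The case $\Phi(x)=|x|$ is the criterion of \cite{W23} for the Poincar\'e inequality. The spectral gap bound $1/(4\omega_\alpha B(1))$ of that paper follows from \eqref{Hardy} with $w=1$, since $\|f-\mu(f)\|_2\leq\|u\|_2$.
\end{remark}

\section{Proofs of Theorems \ref{thm-LS}, \ref{thm-Nash} and \ref{thm-LO}}\label{sec-proofs}

We treat Theorems \ref{thm-LS} and \ref{thm-LO} together, with $\xi=1$ for the former. The idea is to use \eqref{Hardy} with a weight built from $f$ itself. Let
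\[
\ell_\xi(y)=(1+\log(1+y))^\xi,\qquad y\geq0,\ \xi\in(0,1].
\]
This function is increasing and concave.

\begin{lemma}\label{lem-Taylor}
If $f\geq0$, $\mu(f^2)=1$ and $1\leq p<2$, then
\[
\Ent(f^2)\leq2\mu\big((f-1)^2\ell_1(f^2)\big),\qquad
1-\mu(f^p)^{2/p}\leq(2-p)^\xi\mu\big((f-1)^2\ell_\xi(f^2)\big).
\]
\end{lemma}

\begin{proof}
Put $\psi(t)=t^2\log t^2-t^2+1$ and $\psi_p(t)=t^2-1-\frac2p(t^p-1)$. Then $\Ent(f^2)=\mu(\psi(f))$, and Bernoulli's inequality gives
\[
1-\mu(f^p)^{2/p}\leq\tfrac2p(1-\mu(f^p))=\mu(\psi_p(f)).
\]
Both functions vanish at $1$ together with their first derivatives, and both have non-decreasing second derivatives. By Taylor's formula, each is at most $(t-1)^2/2$ times its second derivative at $s=t\vee1$. Now
\[
\tfrac12\psi''(s)=2(1+\log s),\qquad
\tfrac12\psi_p''(s)=1-(p-1)s^{p-2}\leq1\wedge\big[(2-p)(1+\log s)\big],
\]
where we used $1-s^{p-2}\leq(2-p)\log s$. The lemma follows from $1\wedge y\leq y^\xi$ and $s\leq1+t^2$.
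\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm-LS} and \ref{thm-LO}]
(1) Sufficiency. Since $\E(|f|)\leq\E(f)$, we may assume that $f\geq0$ and $\mu(f^2)=1$. Let $w=\ell_\xi(f^2)\geq1$. For any set $E$ of positive measure, Jensen's inequality gives
\[
\mu(w\one_E)\leq\mu(E)\,\ell_\xi(1/\mu(E)).
\]
In particular $\mu(w)\leq2$. Also $\ell_\xi(y)\leq3\log^\xi y$ for $y\geq\e$. Considering $r\leq r_0$ and $r\geq r_0$ separately, we get
\[
B(w)\leq D:=\max\{2r_0^{\alpha-1},3\delta_\xi\}.
\]
The triangle inequality in $L^2(\mu)$ gives $|f(0)-1|\leq\|u\|_2$. Hence, by \eqref{Hardy},
\[
\mu((f-1)^2w)\leq2\mu(u^2w)+2\mu(u^2)\mu(w)\leq6\mu(u^2w)\leq24\omega_\alpha D\,\E(f).
\]
Lemma \ref{lem-Taylor} now yields \eqref{LO}, and also \eqref{LS} when $\xi=1$.

(2) Necessity. Let $r\geq r_0$ and $L=\log(1/T(r/2))\geq1$. The function $h_r$ vanishes outside a set of measure $\e^{-L}$. Apply Jensen's and H\"older's inequalities on that set, with $p=2L/(L+1)\in[1,2)$, to get
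\[
\Ent(h_r^2)\geq L\,\mu(h_r^2),\qquad
\mu(h_r^p)^{2/p}\leq\e^{-L(2/p-1)}\mu(h_r^2)=\e^{-1}\mu(h_r^2).
\]
Note that $2-p\leq2/L$. By \eqref{test} and \eqref{test2}, either of \eqref{LS} and \eqref{LO} therefore implies
\[
T(r)\leq T(r)L^\xi\leq c\,r^{1-\alpha},\qquad r\geq r_0,
\]
with $c$ independent of $r$. Put $Q=T(r/2)/T(r)\geq1$. Then $\log^\xi(1/T(r))=(L+\log Q)^\xi\leq L^\xi+Q$. So for $r\geq2r_0$,
\[
T(r)\log^\xi\frac1{T(r)}\leq T(r)L^\xi+T(r/2)\leq c(1+2^{\alpha-1})r^{1-\alpha}.
\]
Thus $\delta_\xi<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-Nash}]
Put $q=\epsilon/(\epsilon-2)$.

(1) Sufficiency. The hypothesis says that $\delta(\Phi)<\infty$ for $\Phi(x)=|x|^q$. With $v=f-\mu(f)$, Theorem \ref{thm-Orlicz} gives $\|v\|_{2q}^2\leq\lambda_\Phi^{-1}\E(f)$. Inequality \eqref{Nash} follows from $\|v\|_1\leq2\|f\|_1$ and H\"older's inequality
\[
\|v\|_2^{2+4/\epsilon}\leq\|v\|_{2q}^2\|v\|_1^{4/\epsilon}.
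\]

(2) Necessity. For $r\geq r_0$, \eqref{test2} gives $\|h_r-\mu(h_r)\|_2^2\geq\mu(h_r^2)/2$ and $\|h_r\|_1^{4/\epsilon}\leq(T(r/2)\mu(h_r^2))^{2/\epsilon}$. Inserting $h_r$ in \eqref{Nash}, we find
\[
T(r)\leq\mu(h_r^2)\leq c\,r^{1-\alpha}T(r/2)^{2/\epsilon}.
\]
Let $U(r)=r^{(\alpha-1)q}T(r)$. Since $q-1=2q/\epsilon$, the last bound says that $U(r)\leq c'U(r/2)^{2/\epsilon}$ for $r\geq r_0$. The finite numbers $M_R=\sup_{0<r\leq R}U(r)$ therefore satisfy
\[
M_R\leq\max\{M_{r_0},\,c'M_R^{2/\epsilon}\}.
\]
As $2/\epsilon<1$, they are bounded in $R$. Hence $r^{\alpha-1}T(r)^{1/q}=U(r)^{1/q}$ is bounded.
\end{proof}

\section{Super-Poincar\'e inequality}\label{sec-SP}

\begin{proof}[\bf Proof of Theorem \ref{thm-SP}]
Since $r/2\leq r-n\leq r$ for $r\geq2n$, condition \eqref{SPcrit} is equivalent to $r^{\alpha-1}T(r)\to0$ as $r\to\infty$.

(1) Sufficiency. For $0<s\leq1$ put $\eta(s)=\sup_{r>0}r^{\alpha-1}(s\wedge T(r))$. For every $R>0$,
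\[
\eta(s)\leq sR^{\alpha-1}+\sup_{r\geq R}r^{\alpha-1}T(r),
\]
so $\eta(s)$ is finite and tends to $0$ as $s\to0$.

Let $f\in\F$ with $\mu(|f|)=1$, and let $E=\{|f|>1/s\}$. Then $\mu(E)\leq s$. Also $|f(0)|\leq1+\mu(u)$, so $f(0)^2\leq2+2\mu(u^2)$. Therefore
\[
\mu(f^2)\leq\frac1s+2\mu(u^2\one_E)+2sf(0)^2\leq\frac5s+\mu(u^2w),\qquad w:=2\cdot\one_E+4s.
\]
Both $\mu(E\cap\{|x|\geq r\})$ and $sT(r)$ are at most $s\wedge T(r)$, so $B(w)\leq6\eta(s)$. By \eqref{Hardy} and homogeneity,
\[
\mu(f^2)\leq24\omega_\alpha\eta(s)\E(f)+\frac5s\,\mu(|f|)^2,\qquad f\in\F.
\]
Thus \eqref{SP} holds with the non-increasing function
\[
\beta(\tau)=5\min\{n\in\mathbb N,\ n\geq1:\ 24\omega_\alpha\eta(1/n)\leq\tau\}.
\]

(2) Necessity. Inserting $h_r$ in \eqref{SP} and using \eqref{test} and \eqref{test2}, we get
\[
\big(1-\beta(\tau)T(r/2)\big)\mu(h_r^2)\leq\tau k_\alpha r^{1-\alpha}.
\]
Since $T(r/2)\to0$ and $T(r)\leq\mu(h_r^2)$, it follows that $\limsup_{r\to\infty}r^{\alpha-1}T(r)\leq k_\alpha\tau$. Now let $\tau\to0$.
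\end{proof}

\begin{remark}\rm
In the arXiv version of \cite{HW}, the proof of this theorem uses Lemma 6.1 there, which bounds $\E(f\one_A)$ by a multiple of $\E(f)$ when $A$ is a union of two bounded intervals. For $\alpha>1$ that bound fails at $f=1$, because $\E(\one_A)=\infty$ by Lemma \ref{lem-Holder}. The proof above uses indicators only as weights, and shows that the theorem itself is unaffected.
\end{remark}

\end{document}
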